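\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Optimal Drift, Variance and Impulse Control for an Inventory/Production System with Jumps}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an inventory driven by a Brownian motion and by L\'evy jumps in both directions. The manager chooses the drift and the variance continuously, and may raise or lower the inventory at a fixed plus proportional cost. We prove that a control band policy $(s^\star,q^\star,Q^\star,S^\star)$ with feedback drift and variance is optimal whenever the L\'evy density is unimodal at the origin and the holding cost is convex. The result covers the discounted and the long-run average criteria, with no backlog, limited backlog or unlimited backlog. Convexity is not needed in the Brownian average cost case, so the optimality theorem of Cao and Yao is a special case. The proof combines a two-point maximum principle with a fixed point argument for the free boundaries. We also show that the assumption on the jumps cannot be dropped: for a compound Poisson demand with a bimodal size distribution, every control band policy can be strictly suboptimal.
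\end{abstract}

\textbf{Keywords:} impulse control; drift and variance control; L\'evy process; control band policy

\textbf{Mathematics Subject Classification:} 90B05, 93E20, 60G51, 49N25

\section{Introduction}

We study a continuous-review inventory/production system whose netput process is
\begin{equation}\label{eq:W}
W_t=x+\int_0^t\mu_r\dd r+\int_0^t\sigma_r\dd B_r+Z_t,\qquad t\ge0 .
\end{equation}
Here $B$ is a standard Brownian motion, $Z$ is an independent pure-jump L\'evy process, and $(\mu_t,\sigma_t)$ is a decision variable. The manager can also move the inventory up or down instantaneously. The aim is to minimize the sum of holding, rate and adjustment costs. Two examples motivate the model.
\begin{enumerate}
\item[(i)] \textit{Production and pricing with bulk orders.} A production mode or a price determines both the mean and the variability of the regular flow. The jumps of $Z$ are bulk orders and bulk returns, and the adjustments are expedited purchases and disposals.
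\item[(ii)] \textit{Cash management.} The jumps are large payments and receipts, and the adjustments are transfers to and from an investment account.
\end{enumerate}

We review first the Brownian literature and then the literature with jumps; see Table~\ref{tab}. For Brownian motion with constant coefficients, control band policies are optimal under discounted cost \cite{CR,HST,DY2} and under average cost \cite{ODV,DY1}. Drift control between fixed reflecting barriers is solved in \cite{AHS}, and an ergodic problem combining drift and impulse control is studied in \cite{JZ}. The work closest to ours is that of Cao and Yao \cite{CY}. They prove that a band policy with a feedback drift minimizes the average cost of a nonnegative Brownian inventory with constant variance. They name three further problems: backlog, compound Poisson demand and discounting. Cao, Wang and Yao \cite{CWY} treat backlog, again for Brownian motion and average cost.

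With jumps, $(s,S)$ policies are known to be optimal in models that allow only upward adjustments \cite{BB,Y17}. Less is known for two-sided adjustments, even with constant coefficients. Bar-Ilan, Perry and Stadje \cite{BPS} and Yamazaki \cite{Y14} compute the cost of a given band policy. Yamazaki conjectures that a band policy is optimal for spectrally one-sided processes under a condition such as convexity of the holding cost. Lakner and Reed \cite{LR} prove a verification theorem for general L\'evy processes, which presupposes a solution of the free boundary problem, and they work out the case of exponential jumps. Sato and Suzuki \cite{SS} treat double exponential jumps. We know of no earlier optimality theorem for a nonparametric class of jump laws.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
&Jumps&Rate control&Result\\ \hline
\cite{CR,HST,ODV,DY1,DY2}&none&none&optimality\\
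\cite{CY,CWY}&none&drift&optimality, average cost\\
\cite{BPS,Y14}&phase-type; one-sided&none&cost of a given band\\
\cite{LR}&general&none&verification, exponential example\\
\cite{SS}&double exponential&none&optimality\\
this paper&unimodal, two-sided&drift and variance&optimality, both criteria\\ \hline
\end{tabular}
\caption{Two-sided impulse control with fixed costs.}\label{tab}
\end{table}

This paper makes three contributions. First, we prove that a band policy is optimal for every unimodal L\'evy density with finite mean, subject to a finite variation condition on the downward jumps when the inventory is bounded below. One theorem covers jumps, discounting, backlog and variance control together. Second, we show that optimality fails for general jump laws, both in the setting of \cite{CY} and in that of \cite{Y14}. Convexity of the holding cost alone is therefore not enough. Third, we give a method suited to nonlocal equations. The analysis in \cite{CY} starts from an initial value problem, which is unavailable when jumps go both ways. We solve a boundary value problem on each band, determine the shape of its solution by a two-point maximum principle, and select the band by Brouwer's theorem.

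The form of the free boundary conditions and the lower bound approach follow \cite{HST,DY1,CY}. Comparing an equation at two points is in the spirit of Korevaar's concavity principle \cite{Ko}. Shape conditions on the L\'evy density play a similar role in dividend problems \cite{Lo}, and the failure of simple two-sided policies in discrete time goes back to Neave \cite{Ne}.

Section~\ref{sec:model} gives the model and the results. Section~\ref{sec:exist} solves the free boundary problem, \S\ref{sec:opt} proves optimality, and \S\ref{sec:concl} concludes. The appendices construct the controlled process and the counterexample. We write $x^\pm=\max\{\pm x,0\}$, and $C$ denotes a constant that may change from line to line.

\section{Formulation and main results}\label{sec:model}

\subsection{Model formulation}

Fix $b\in[-\infty,0]$ and let $\X=\{x\in\R:x\ge b\}$ be the set of permitted inventory levels. The process $Z$ is a pure-jump L\'evy martingale; the mean of the jumps is absorbed into the drift. Its L\'evy measure $\nu$, which may be zero, satisfies
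\begin{equation}\label{eq:nu}
\int\min\{|y|,y^2\}\,\nu(\mathrm{d}y)<\infty,\qquad\text{and}\qquad\int_{(-\infty,0)}|y|\,\nu(\mathrm{d}y)<\infty\ \text{ if }b>-\infty .
\end{equation}
The pair $(\mu,\sigma)$ is chosen from a nonempty compact set $\U\subset\R\times(0,\infty)$ at cost rate $c(\mu,\sigma)$, where $c:\U\to\R$ is lower semicontinuous. The holding cost rate is $h$. An adjustment of size $\xi\ne0$ costs
\[
\Psi(\xi)=K+k\xi\quad(\xi>0),\qquad\Psi(\xi)=L+\ell|\xi|\quad(\xi<0),
\]
where $K,k,L,\ell>0$.

A policy $\phi$ is defined on a filtered probability space on which $(B,Z)$ is a L\'evy process relative to the filtration $\{\mathcal F_t\}$. It consists of a progressively measurable $\U$-valued process $(\mu_t,\sigma_t)$, stopping times $\tau_1\le\tau_2\le\dots\le\infty$ with $\tau_j\to\infty$, and nonzero $\mathcal F_{\tau_j}$-measurable amounts $\xi_j$. It is \emph{admissible} if
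\[
X_t=W_t+\sum_{\tau_j\le t}\xi_j\in\X\qquad\text{for all }t\ge0 .
\]
In particular, a jump below $b$ must be met by an immediate order. Given a discount rate $\alpha\ge0$, put
\[
J_t=\int_0^te^{-\alpha r}\big(h(X_r)+c(\mu_r,\sigma_r)\big)\dd r+\sum_{\tau_j\le t}e^{-\alpha\tau_j}\Psi(\xi_j).
\]
For an initial level $x\in\X$ we minimize
\[
\mathcal C(x,\phi)=\limsup_{t\to\infty}\frac1t\,\E_xJ_t\quad\text{if }\alpha=0,\qquad\mathcal C(x,\phi)=\lim_{t\to\infty}\E_xJ_t\quad\text{if }\alpha>0 .
\]

\begin{assumption}\label{as:n}
$\nu(\mathrm{d}y)=n(y)\dd y$, where $n$ is nondecreasing on $(-\infty,0)$ and nonincreasing on $(0,\infty)$.
\end{assumption}

\begin{assumption}\label{as:h}
The function $h$ is continuous on $\X$, strictly decreasing on $\X\cap(-\infty,0]$ and strictly increasing on $[0,\infty)$, with $h(0)=0$. Moreover $h(x)-\alpha(\ell x^++kx^-)\to\infty$ as $|x|\to\infty$ in $\X$. If $\alpha>0$ or $\nu\neq0$, then $h$ is convex.
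\end{assumption}

Assumption~\ref{as:n} allows compound Poisson demands and returns with any nonincreasing size densities, such as exponential, hyperexponential, or uniform on $[0,a]$. It also allows gamma, variance gamma and tempered stable processes. The model of \cite{CY} is the case $b=0$, $\nu=0$, $\alpha=0$ with $\sigma$ fixed, and Assumption~\ref{as:h} is then exactly the assumption made there. Lower semicontinuity of $c$ serves only to make the minimum in \eqref{eq:H} exist, which \cite{CY} takes for granted.

\subsection{Main results}

Let $s\in\X$ and $q,Q\in(s,S)$. The \emph{control band policy} $(s,q,Q,S)$ raises the level to $q$ whenever it is at or below $s$, lowers it to $Q$ whenever it is at or above $S$, and makes no other adjustment.

Let $\mathcal D$ be the set of Lipschitz functions $f:\R\to\R$ whose restriction to $\X$ has a Lipschitz derivative and is $C^2$ off a finite set. Define
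\begin{align}
H(p,w)&=\min_{(\mu,\sigma)\in\U}\big\{\tfrac12\sigma^2p+\mu w+c(\mu,\sigma)\big\},\label{eq:H}\\
If(x)&=\int\big[f(x+y)-f(x)-yf'(x)\big]\,\nu(\mathrm{d}y),\qquad f\in\mathcal D,\ x\in\X.\nonumber
\end{align}
By \eqref{eq:nu}, $If$ is bounded on $\X$ in terms of the Lipschitz constants of $f$ and $f'|_\X$.

For $s\in\X$ with $s\le0\le S$ and $s<S$, we consider functions $w:\R\to\R$ such that
\begin{equation}\label{eq:class}
\begin{gathered}
w\in C^1[s,S],\qquad w=-k\text{ on }(-\infty,s),\qquad w=\ell\text{ on }[S,\infty),\\
w(s)\le-k,\quad\text{with equality if }s>b .
\end{gathered}
\end{equation}
We always write $V(x)=\int_0^xw$. Then $V\in\mathcal D$. The optimality equation is
\begin{equation}\label{eq:HJB}
H(w'(x),w(x))+IV(x)-\alpha V(x)+h(x)=\gamma,\qquad x\in[s,S].
\end{equation}

\begin{theorem}\label{thm:exist}
Let Assumptions~\ref{as:n} and \ref{as:h} hold.
\begin{enumerate}
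\item[$(a)$] There exist $s^\star<q^\star<Q^\star<S^\star$ with $s^\star\in\X$ and $s^\star\le0<S^\star$, a number $\gamma^\star$ and a function $w^\star$ that satisfy \eqref{eq:class}, \eqref{eq:HJB} and
\begin{gather}
\int_{s^\star}^{q^\star}(w^\star+k)=-K,\qquad\int_{Q^\star}^{S^\star}(w^\star-\ell)=L,\label{eq:area}\\
w^\star\le-k\text{ on }[s^\star,q^\star],\quad-k\le w^\star\le\ell\text{ on }[q^\star,Q^\star],\quad w^\star\ge\ell\text{ on }[Q^\star,S^\star].\label{eq:sign}
\end{gather}
\item[$(b)$] Let $(\mu^\star(x),\sigma^\star(x))$ be the lexicographically smallest minimizer in $H(w^{\star\prime}(x),w^\star(x))$. The band policy $(s^\star,q^\star,Q^\star,S^\star)$ with rates $(\mu^\star(X_t),\sigma^\star(X_t))$ is an admissible policy $\phi^\star$. On $[q^\star,Q^\star]$ the function $w^\star$ is nondecreasing, and $\mu^\star$ is nonincreasing there if $\sigma$ is fixed.
\end{enumerate}
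\end{theorem}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:n} and \ref{as:h} hold. For every $x\in\X$, the policy $\phi^\star$ is optimal among all admissible policies. The optimal cost is $\gamma^\star$ if $\alpha=0$, and $V^\star(x)+\gamma^\star/\alpha$ if $\alpha>0$.
\end{theorem}

\begin{corollary}\label{cor}
The pair $(w^\star,\gamma^\star)$ in Theorem~\ref{thm:exist}$(a)$ is unique.
\end{corollary}

The next result shows that Assumption~\ref{as:n} cannot be omitted.

\begin{theorem}\label{thm:counter}
Let $b\in[-\infty,0]$. There is a model with a one-point set $\U$, a convex $h$, and compound Poisson demand with a smooth size density, for which the following holds. For $\alpha=0$ and all small $\alpha>0$, Assumption~\ref{as:h} is satisfied, and some admissible policy started at $0$ costs strictly less than the infimum over all control band policies.
\end{theorem}

The conditions in Theorem~\ref{thm:exist} have the usual meaning. The function $V^\star$ is the relative value function, and \eqref{eq:HJB} is the dynamic programming equation inside the band. Equations \eqref{eq:area} say that an adjustment lowers $V^\star$ by exactly its cost. The inequalities \eqref{eq:sign} make $q^\star$ and $Q^\star$ the best targets, and \eqref{eq:class} expresses smooth fit at each trigger other than the constraint $b$.

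\section{Existence of optimal policy parameters}\label{sec:exist}

Assumptions~\ref{as:n} and \ref{as:h} are in force throughout this section. In \S\ref{sec:fixed} we solve \eqref{eq:HJB} on a given band and describe the solution. In \S\ref{sec:param} we choose the band.

We begin with two formulas. Let $a_1>0$ and $a_2$ be the minimum and maximum of $\sigma^2/2$ on $\U$, and let $M=\max_\U|\mu|$. Changing one argument of $H$ at a time gives
\begin{equation}\label{eq:lin}
H(p,w)-H(\hat p,\hat w)=a(p-\hat p)+m(w-\hat w)\quad\text{for some }a\in[a_1,a_2],\ |m|\le M .
\end{equation}
Hence $p\mapsto H(p,w)$ has an increasing inverse $G(\cdot,w):\R\to\R$, and $G$ is Lipschitz on $\R^2$.

Next put $\Lambda(z)=\int_z^\infty(y-z)n(y)\dd y$ for $z>0$, and $\Lambda(z)=\int_{-\infty}^z(z-y)n(y)\dd y$ for $z\le0$. By \eqref{eq:nu}, $\Lambda$ is locally integrable. If $b>-\infty$, it is also bounded and continuous on $(-\infty,0]$. For $w$ as in \eqref{eq:class}, Fubini's theorem gives
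\begin{equation}\label{eq:rep}
IV(x)=\int_s^S\Lambda(z-x)w'(z)\dd z+(w(s)+k)\Lambda(s-x),\qquad x\in\X .
\end{equation}
The last term is absent unless $s=b$. Translation is continuous in $L^1_{\rm loc}$, so $IV$ is continuous on $\X$. For the same reason, it is equicontinuous on bounded sets when $s$, $S$, $w(s)$ and $w'$ are uniformly bounded.

\subsection{Solving equation \eqref{eq:HJB} on a fixed band}\label{sec:fixed}

We call $(s,S,w_0)$ \emph{boundary data} if $s\in\X$, $s\le0\le S$, $s<S$ and $w_0\le-k$, with $w_0=-k$ if $s>b$. A \emph{solution} with these data is a pair $(w,\gamma)$ that satisfies \eqref{eq:class}, \eqref{eq:HJB} and $w(s)=w_0$. To construct it, we use the equations
\begin{equation}\label{eq:Et}
H(w',tw)+t(IV-\alpha V)+h=\gamma\quad\text{on }[s,S],\qquad0\le t\le1,
\end{equation}
with the same side conditions.

\begin{lemma}\label{lem:hom}
Let $t\in[0,1]$ and $\gamma\in\R$. Let $w\in C(\R)\cap C^1[s,S]$ vanish outside $(s,S)$. Suppose that at each $x\in[s,S]$,
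\[
aw'+mw+t(IV-\alpha V)=\gamma
\]
for some $a\in[a_1,a_2]$ and $|m|\le M$, which may depend on $x$. Then $w=0$ and $\gamma=0$.
\end{lemma}

\begin{proof}
The function $V$ is $C^1$ and is constant on each side of $[s,S]$. It therefore attains its maximum over $\R$ at some $z\in[s,S]$. There $w(z)=0$, $w'(z)\le0$ and $IV(z)\le0$, with one-sided derivatives at the endpoints. The same argument at a minimum gives
\[
\gamma+t\alpha\max V\le0\le\gamma+t\alpha\min V .
\]
If $t\alpha>0$, then $V$ is constant and the claim follows. Otherwise $\gamma=0$. If also $t\nu=0$, then $|w'|\le(M/a_1)|w|$ and $w(s)=0$, so $w=0$.

In the remaining case, $IV(z)=0$ at every global maximum or minimum point $z\in[s,S]$. By Assumption~\ref{as:n}, $n>0$ on $(0,\eta)$ or on $(-\eta,0)$ for some $\eta>0$. In the first case $V$ is constant on $[z,z+\eta]$, and by iteration $V(S)$ is both the maximum and the minimum of $V$. In the second case the same is true of $V(s)$.
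\end{proof}

When the interval varies, convergence in $C^1$ is understood after an affine change of variable.

\begin{lemma}\label{lem:comp}
Let $(w_j,\gamma_j)$ solve \eqref{eq:Et} with parameter $t_j$ and data $(s_j,S_j,w_{0,j})$. Suppose $(t_j,s_j,S_j)\to(t,s,S)$ with $s<S$, and put $N_j=\max_{[s_j,S_j]}|w_j'|$. Then a subsequence of $(w_j/N_j,\gamma_j/N_j)$ converges in $C^1\times\R$. If $w_{0,j}$ is bounded, so is $N_j$.
\end{lemma}

\begin{proof}
We have $N_j(S_j-s_j)\ge\ell-w_{0,j}\ge k+\ell$, so $1/N_j$ and $w_{0,j}/N_j$ are bounded. Thus $w_j/N_j$, $V_j/N_j$, $h/N_j$ and, by \eqref{eq:rep}, $IV_j/N_j$ are bounded and equicontinuous on $[s_j,S_j]$. By \eqref{eq:lin}, $\gamma_j/N_j$ is bounded. Subtracting \eqref{eq:Et} at two points and using \eqref{eq:lin} shows that $w_j'/N_j$ is equicontinuous. The Arzel\`a--Ascoli theorem gives the first claim.

Suppose that $w_{0,j}$ is bounded and $N_j\to\infty$ along a subsequence. A limit $w$ of $w_j/N_j$ vanishes at $s$ and $S$ and has $\max|w'|=1$. Extend it by zero. By \eqref{eq:lin}, $H(w_j',t_jw_j)=H(0,0)+aw_j'+mw_j$ with $a\in[a_1,a_2]$ and $|m|\le M$. Divide \eqref{eq:Et} by $N_j$ and pass to the limit at each point, using \eqref{eq:rep} and a subsequence along which $a$ and $m$ converge. Then $w$ satisfies the hypothesis of Lemma~\ref{lem:hom}. Hence $w=0$, a contradiction.
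\end{proof}

\begin{lemma}\label{lem:dir}
For all boundary data there is a unique solution $(w,\gamma)$. It depends continuously on the data, as an element of $C^1\times\R$.
\end{lemma}

\begin{proof}
We use the Leray--Schauder theorem \cite[Theorem 11.6]{GT} in the following form. Let $T$ be a continuous compact map of $[0,1]\times E$ into a Banach space $E$, with $T(0,\cdot)$ constant. If the fixed points of all the maps $T(t,\cdot)$ form a bounded set, then $T(1,\cdot)$ has a fixed point.

For $u\in E=C[s,S]$, define $w(x)=w_0+\int_s^xu$ and $V(x)=\int_0^xw$ on $[s,S]$. Let $I[u]$ be the right side of \eqref{eq:rep} with $u$ in place of $w'$. Set
\[
T(t,u)=G\big(\gamma-h-t(I[u]-\alpha V),\,tw\big),
\]
where $\gamma$ is the unique constant for which $\int_s^ST(t,u)=\ell-w_0$. This map is continuous. It is compact because $w$, $V$ and $I[u]$ are bounded and equicontinuous when $u$ is bounded. The map $T(0,\cdot)$ is constant. The fixed points of $T(t,\cdot)$ are the derivatives of the solutions of \eqref{eq:Et}, and they are bounded by Lemma~\ref{lem:comp}. This proves existence.

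By \eqref{eq:lin}, the difference of two solutions satisfies the hypothesis of Lemma~\ref{lem:hom}, which gives uniqueness. If the data converge, then by Lemma~\ref{lem:comp} every subsequence of the solutions has a further subsequence that converges to a solution with the limiting data. Uniqueness now gives continuity.
\end{proof}

For the rest of this subsection fix a solution $(w,\gamma)$. Since $H$ and $h$ need not be differentiable, we work with difference quotients. Put $P=IV-\alpha V+h$ on $\X$. For $\delta>0$, define
\[
w_\delta(x)=\frac{V(x+\delta)-V(x)}\delta\quad(x\in\R),\qquad E_\delta(x)=\frac{P(x+\delta)-P(x)}\delta\quad(x\in\X).
\]
If $x\in\X$ and $w(x+\delta)=w(x)$, the compensating terms in $IV$ cancel, and
\begin{equation}\label{eq:E}
E_\delta(x)=\int\big[w_\delta(y)-w_\delta(x)\big]n(y-x)\dd y-\alpha w_\delta(x)+\frac{h(x+\delta)-h(x)}\delta .
\end{equation}
The integral converges absolutely. Part $(b)$ of the next lemma is the two-point maximum principle on which the paper rests.

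\begin{lemma}\label{lem:two}
\begin{enumerate}
\item[$(a)$] Let $[x,x+\delta]\subset(s,S)$. If $x$ is a local maximum point of $w_\delta$, then $w(x+\delta)=w(x)$ and $E_\delta(x)\ge0$. If it is a local minimum point, then $w(x+\delta)=w(x)$ and $E_\delta(x)\le0$.
\item[$(b)$] Let $x_1<x_2$ be points of $\X$ with $w(x_i+\delta)=w(x_i)$ for $i=1,2$. Suppose that
\begin{equation}\label{eq:pair}
w_\delta\le w_\delta(x_1)\text{ on }(-\infty,x_2],\qquad w_\delta\ge w_\delta(x_2)\text{ on }[x_1,\infty).
\end{equation}
Then $\sgn E_\delta(x_1)\le\sgn E_\delta(x_2)$. If in addition $w_\delta(x_2)<w_\delta<w_\delta(x_1)$ on $(x_1,x_2)$, then $E_\delta(x_1)$ and $E_\delta(x_2)$ are not both zero.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ At a local maximum, $w(x+\delta)=w(x)$ and $w'(x+\delta)\le w'(x)$. So $H(w',w)$ is no larger at $x+\delta$ than at $x$, and \eqref{eq:HJB} gives $P(x+\delta)\ge P(x)$. The other case is symmetric.

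$(b)$ Let $g_i(y)=[w_\delta(y)-w_\delta(x_i)]\,n(y-x_i)$, and note that $w_\delta(x_1)\ge w_\delta(x_2)$. For $y<x_1$ we have $w_\delta(y)\le w_\delta(x_1)$ and $n(y-x_1)\ge n(y-x_2)$, so
\[
g_1(y)\le[w_\delta(y)-w_\delta(x_1)]\,n(y-x_2)\le g_2(y).
\]
For $y>x_2$ we have $w_\delta(y)\ge w_\delta(x_2)$ and $n(y-x_1)\le n(y-x_2)$, so
\[
g_1(y)\le[w_\delta(y)-w_\delta(x_2)]\,n(y-x_1)\le g_2(y).
\]
For $x_1<y<x_2$ we have $g_1(y)\le0\le g_2(y)$. Hence $\int g_1\le\int g_2$.

Suppose that $\alpha>0$ or $\nu\ne0$, so that $h$ is convex. Then each of the three terms in \eqref{eq:E} is no larger at $x_1$ than at $x_2$. Under the additional hypothesis one of these inequalities is strict. For $\alpha>0$ it is the second. For $\nu\ne0$ it is the first, because $g_1<0$ just to the right of $x_1$ or $g_2>0$ just to the left of $x_2$.

Suppose finally that $\alpha=0$ and $\nu=0$. Only the last term of \eqref{eq:E} remains. The monotonicity in Assumption~\ref{as:h} shows that $h(x_1+\delta)\ge h(x_1)$ implies $h(x_2+\delta)>h(x_2)$. Both claims follow.
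\end{proof}

\begin{lemma}\label{lem:mono}
The truncation $\bar w=\min\{\max\{w,-k\},\ell\}$ is nondecreasing on $\R$.
\end{lemma}

\begin{proof}
Otherwise there are $y_1<y_2$ in $(s,S)$ and levels $-k<l_2<l_1<\ell$ with $w(y_1)>l_1$ and $w(y_2)<l_2$. Choose $\eta>0$ such that $w<l_2$ on $(-\infty,s+\eta]$ and $w>l_1$ on $[S-\eta,\infty)$. For small $\delta<\eta$, the closed set
\[
\{(x_1,x_2):x_1\le x_2,\ w_\delta(x_1)\ge l_1,\ w_\delta(x_2)\le l_2\}
\]
contains $(y_1,y_2)$. All its points satisfy $s<x_1<x_2<S-\delta$, so it is compact.

Among the maximizers of $w_\delta(x_1)-w_\delta(x_2)$ on this set, take one with $x_2-x_1$ minimal. Maximality gives \eqref{eq:pair}, and minimality gives the strict inequalities on $(x_1,x_2)$. In particular, $x_1$ is a local maximum point and $x_2$ a local minimum point of $w_\delta$. Lemma~\ref{lem:two}$(a)$ gives $E_\delta(x_1)\ge0\ge E_\delta(x_2)$, which contradicts Lemma~\ref{lem:two}$(b)$.
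\end{proof}

Define the two areas
\[
A_-=\int_\R(w+k)^-,\qquad A_+=\int_\R(w-\ell)^+ .
\]
If $A_->0$, let $q=\sup\{x:w(x)<-k\}$. If $A_+>0$, let $Q=\inf\{x:w(x)>\ell\}$. These points lie in $(s,S)$, and Lemma~\ref{lem:mono} gives
\begin{equation}\label{eq:qQ}
w\le-k\text{ on }(-\infty,q],\qquad w\ge\ell\text{ on }[Q,\infty).
\end{equation}
The two-point principle also yields the optimality inequality outside the band.

\begin{lemma}\label{lem:ext}
\begin{enumerate}
\item[$(a)$] If $A_+>0$, then $S>0$, and $H(0,\ell)+P\ge\gamma$ on $[S,\infty)$.
\item[$(b)$] If $A_->0$ and $w_0=-k$, then $s<0$, and $H(0,-k)+P\ge\gamma$ on $\X\cap(-\infty,s]$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ For $\ell<l<\max w$, the set $\{w\ge l\}$ is a compact subset of $(Q,S)$. So for all small $\delta$, the function $w_\delta$ attains its maximum over $\R$ at a point $x_1$ with $[x_1,x_1+\delta]\subset(Q,S)$ and $w_\delta(x_1)>\ell$. By Lemma~\ref{lem:two}$(a)$, $E_\delta(x_1)\ge0$. The first two terms of \eqref{eq:E} are nonpositive at $x_1$, so $h(x_1+\delta)\ge h(x_1)$. Hence $S>x_1+\delta>0$.

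For any $x_2\ge S$ we have $w_\delta(x_2)=\ell$, so \eqref{eq:pair} holds by \eqref{eq:qQ}. Lemma~\ref{lem:two}$(b)$ gives $P(x_2+\delta)\ge P(x_2)$. This holds for all small $\delta$, so $P$ is nondecreasing on $[S,\infty)$. Finally, \eqref{eq:qQ} gives $w'(S-)\le0$, and therefore $H(0,\ell)+P(S)\ge\gamma$ by \eqref{eq:HJB}.

$(b)$ Here $w$ is continuous on $\R$. For all small $\delta$, the function $w_\delta$ attains its minimum at a point $x_2$ with $[x_2,x_2+\delta]\subset(s,q)$ and $w_\delta(x_2)<-k$. Then $E_\delta(x_2)\le0$, and \eqref{eq:E} gives $h(x_2+\delta)\le h(x_2)$. Hence $s<x_2<0$. For $x_1\in\X$ with $x_1+\delta\le s$, condition \eqref{eq:pair} holds by \eqref{eq:qQ}, so $E_\delta(x_1)\le0$. Thus $P$ is nonincreasing on $\X\cap(-\infty,s]$. Since $w'(s+)\le0$, we also have $H(0,-k)+P(s)\ge\gamma$.
\end{proof}

\subsection{Determining the optimal parameters}\label{sec:param}

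It remains to find boundary data with $A_-=K$ and $A_+=L$. We state two estimates, deduce the theorem, and then prove the estimates.

\begin{lemma}\label{lem:narrow}
There is $\varepsilon\in(0,1)$ such that $A_+=0$ for all boundary data with $S-s=\varepsilon$.
\end{lemma}

\begin{lemma}\label{lem:proper}
The boundary data with $S-s\ge\varepsilon$, $A_-\le K$ and $A_+\le L$ form a bounded set.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
$(a)$ For $\theta=(\theta_1,\theta_2)\in[0,\infty)^2$, put
\[
s=\max\{-\theta_1,b\},\qquad w_0=-k-(\theta_1+s),\qquad S=(s+\varepsilon)^++\theta_2 .
\]
As $\theta_1$ grows, the lower trigger moves down to $b$, and after that $w_0$ moves down from $-k$. These are boundary data with $S-s\ge\varepsilon$. By Lemma~\ref{lem:dir}, the map
\[
F(\theta)=(K-A_-,\;L-A_+)
\]
is continuous. If $\theta_1=0$, then $s=0$ and $w_0=-k$, so $F_1=K$ by Lemma~\ref{lem:ext}$(b)$. If $\theta_2=0$, then $S=0$ or $S-s=\varepsilon$, so $F_2=L$ by Lemma~\ref{lem:ext}$(a)$ or Lemma~\ref{lem:narrow}. By Lemma~\ref{lem:proper}, there is $N>0$ such that no $\theta$ with $\theta_1+\theta_2=N$ has both $F_1\ge0$ and $F_2\ge0$.

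Let $\Delta=\{\theta\in[0,\infty)^2:\theta_1+\theta_2\le N\}$, and let $\Pi$ be the Euclidean projection onto $\Delta$. By Brouwer's theorem, $\theta\mapsto\Pi(\theta+F(\theta))$ has a fixed point $\theta$. It satisfies
\[
F(\theta)\cdot(\theta'-\theta)\le0\qquad\text{for all }\theta'\in\Delta .
\]
If $\theta_i>0$, decreasing $\theta_i$ gives $F_i(\theta)\ge0$. If $\theta_i=0$, we already know that $F_i(\theta)>0$. Hence $\theta_1+\theta_2<N$. We may therefore increase either coordinate, which gives $F_i(\theta)\le0$. Thus $F(\theta)=0$.

Let $(w^\star,\gamma^\star)$ be the corresponding solution and $(s^\star,q^\star,Q^\star,S^\star)=(s,q,Q,S)$. Lemma~\ref{lem:mono} gives $q^\star<Q^\star$ and \eqref{eq:sign}. The equalities $A_-=K$ and $A_+=L$ then become \eqref{eq:area}, and $S^\star>0$ by Lemma~\ref{lem:ext}$(a)$.

$(b)$ The set of minimizers in \eqref{eq:H} is compact and has a closed graph, so $(\mu^\star,\sigma^\star)$ is Borel. Appendix~\ref{app:sde} constructs the controlled process. On $[q^\star,Q^\star]$ we have $w^\star=\bar w^\star$, which is nondecreasing. If $\sigma$ is fixed, $\mu^\star(x)$ is the smallest minimizer of $\mu w^\star(x)+c(\mu,\sigma)$. Adding the two minimality inequalities at $x$ and $y$ gives $(\mu^\star(y)-\mu^\star(x))(w^\star(y)-w^\star(x))\le0$, and the last claim follows.
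\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:narrow}]
Let $S-s=\varepsilon$ and $N=\max|w'|$. Then $k+\ell\le\ell-w_0\le\varepsilon N$. Hence $|w_0+k|\le\varepsilon N$, and on $[s,S]$ we have
\[
|w|\le2\varepsilon N,\qquad|V|\le2\varepsilon^2N,\qquad0\le h\le C\varepsilon N .
\]
By \eqref{eq:rep}, $|IV|\le N\int_{-\varepsilon}^\varepsilon\Lambda+C\varepsilon N$ there. So $\max_{[s,S]}|P|=o(1)N$ as $\varepsilon\to0$, uniformly in the data. If $w'$ vanished at a point of $[s,S]$, subtracting \eqref{eq:HJB} at that point would give
\[
a_1N\le M\varepsilon N+2\max_{[s,S]}|P|=o(1)N .
\]
This is impossible for small $\varepsilon$. Thus $w$ is increasing on $[s,S]$, and $A_+=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:proper}]
The constants in this proof do not depend on the data. Since $A_-\le K$ and $A_+\le L$,
\begin{equation}\label{eq:growth}
-K-k(y-x)\le V(y)-V(x)\le L+\ell(y-x)\qquad(x<y).
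\end{equation}
So $|V(y)-V(x)|\le C_0(1+|y-x|)$ with $C_0=K+L+k+\ell$. Choose $\beta$ such that $\beta r^2>C_0(1+r)$ for all $r\ge\varepsilon/2$.

Let $z\in[s+\varepsilon/2,S-\varepsilon/2]$. The function $V+\beta(\cdot-z)^2$ attains its minimum over $\R$ at a point $x$ with $|x-z|<\varepsilon/2$. There $|w(x)|\le\beta\varepsilon$, $w'(x)\ge-2\beta$, and
\[
V(x+y)-V(x)-yw(x)\ge-\min\{\beta y^2,\,C(1+|y|)\}\qquad(y\in\R).
\]
Hence $H(w'(x),w(x))+IV(x)\ge-C$. Maximizing $V-\beta(\cdot-z)^2$ gives, in the same way, a point $x'$ with $|x'-z|<\varepsilon/2$ at which $H+IV\le C$. By \eqref{eq:HJB},
\begin{equation}\label{eq:touch}
h(x)-\alpha V(x)\le\gamma+C,\qquad\gamma\le h(x')-\alpha V(x')+C .
\end{equation}
Since $s\le0\le S$, we can take $|z|\le\varepsilon/2$, and then the second inequality gives $\gamma\le C$. By \eqref{eq:growth}, $V(x)\le K+L+\ell x^++kx^-$. Now apply the first inequality in \eqref{eq:touch} with $z=S-\varepsilon/2$ and with $z=s+\varepsilon/2$. The growth condition in Assumption~\ref{as:h} shows that $S$ and $s$ are bounded.

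Suppose that $w_{0,j}\to-\infty$ along a sequence of such data. Then $s_j=b$ for large $j$, and we may assume that $S_j$ converges. In the notation of Lemma~\ref{lem:comp}, $N_j\to\infty$, and a subsequence of $w_j/N_j$ converges in $C^1$ to a function whose derivative has maximum modulus $1$. But $\int_b^{S_j}|w_j|\le K+L+(k+\ell)(S_j-b)$ is bounded, so this limit is zero. This contradiction shows that $w_0$ is bounded.
\end{proof}

\section{Optimality of the proposed policy}\label{sec:opt}

We first bound the cost of a policy by means of a test function. We then show that $\phi^\star$ attains the best such bound.

\subsection{Lower bound}

The following proposition does not use Assumption~\ref{as:n}.

\begin{proposition}\label{prop}
Let $f\in\mathcal D$ and $\gamma\in\R$. Let $\phi$ be an admissible policy started at $x\in\X$, under which $f(X_t)$ is uniformly bounded. Suppose that
\begin{equation}\label{eq:i}
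\big(\tfrac12\sigma_t^2f''+\mu_tf'+If-\alpha f+h\big)(X_t)+c(\mu_t,\sigma_t)\ge\gamma\quad\text{for almost all }(t,\omega),
\end{equation}
and that every adjustment made by $\phi$, say from $y$ to $y+\xi$, satisfies
\begin{equation}\label{eq:ii}
f(y+\xi)-f(y)+\Psi(\xi)\ge0 .
\end{equation}
Then $\mathcal C(x,\phi)\ge\gamma$ if $\alpha=0$, and $\mathcal C(x,\phi)\ge f(x)+\gamma/\alpha$ if $\alpha>0$. Equality holds if \eqref{eq:i} and \eqref{eq:ii} are equalities.
\end{proposition}

\begin{proof}
Since $\sigma_t^2\ge2a_1$, the occupation density formula shows that $X$ spends zero time in any finite set. Both $X_t$ and $X_{t-}$ lie in $\X$. We may therefore apply the It\^o--Meyer formula \cite[Chapter IV, \S7]{Pr} to an extension of $f|_\X$ with Lipschitz derivative, and the result involves only values on $\X$. Split each jump of $f(X)$ into the part $f(X_{t-}+\Delta Z_t)-f(X_{t-})$ and the parts due to adjustments. Compensating the former gives
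\begin{align*}
e^{-\alpha t}f(X_t)={}&f(x)+\int_0^te^{-\alpha r}\big(\tfrac12\sigma_r^2f''+\mu_rf'+If-\alpha f\big)(X_r)\dd r\\
&+\sum_{\tau_j\le t}e^{-\alpha\tau_j}\big[f(y_j+\xi_j)-f(y_j)\big]+\mathcal M_t ,
\end{align*}
where $y_j$ is the level just before the $j$th adjustment. The process $\mathcal M$ is a mean-zero martingale, by \eqref{eq:nu} and because $f$ is Lipschitz. By \eqref{eq:i} and \eqref{eq:ii},
\[
J_t\ge f(x)-e^{-\alpha t}f(X_t)+\gamma\int_0^te^{-\alpha r}\dd r+\mathcal M_t ,
\]
with equality if both hypotheses are equalities. Take expectations, divide by $t$ if $\alpha=0$, and let $t\to\infty$.
\end{proof}

\subsection{Optimality of $\phi^\star$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take any solution as in Theorem~\ref{thm:exist}$(a)$, and drop the stars from its parameters. By \eqref{eq:area} and \eqref{eq:sign}, $A_-=K$ and $A_+=L$. So \eqref{eq:growth} holds, which means that $V$ satisfies \eqref{eq:ii} for all $y\in\R$ and $\xi\neq0$. By \eqref{eq:area}, equality holds for the adjustments from $y\le s$ to $q$ and from $y\ge S$ to $Q$. Under $\phi^\star$ the process stays in $(s,S)$, where \eqref{eq:HJB} makes \eqref{eq:i} an equality for $f=V$. By Proposition~\ref{prop}, $\phi^\star$ has the stated cost.

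For the lower bound, \eqref{eq:HJB} and Lemma~\ref{lem:ext} give
\begin{equation}\label{eq:sub}
H(V'',V')+IV-\alpha V+h\ge\gamma\qquad\text{on }\X,
\end{equation}
where $V''$ is the right derivative of $w$. Under a general policy $V(X_t)$ need not be bounded, so we truncate $V$; bounded approximations serve the same purpose in \cite{HSZ}. For $R>\max\{|s|,S\}$, take a smooth $\chi_R:\R\to[0,1]$ with $|\chi_R'|\le2$ that equals $1$ on $[-R,R]$ and $0$ outside $[-R-1,R+1]$. Put $f_R(x)=\int_0^x\chi_Rw$. Then $f_R\in\mathcal D$ is bounded, and
\[
0\le V(x)-f_R(x)\le(k+\ell)(|x|-R)^+ .
\]
Outside $[-R,R]$ we have $-k\le f_R'\le\ell$. So $f_R'$ has the same areas $K$ and $L$ as $w$, and $f_R$ satisfies \eqref{eq:ii} for all $y$ and $\xi$.

Let $x\in\X$. If $|x|\le R/2$, then $f_R=V$ near $x$, and
\[
If_R(x)\ge IV(x)-\rho_R,\qquad\rho_R=(k+\ell)\int_{|y|>R/2}|y|\,\nu(\mathrm{d}y)\longrightarrow0 .
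\]
If $|x|>R/2$, then $H(f_R'',f_R')+If_R\ge-C$ at $x$, with $C$ independent of $R$. Moreover $h-\alpha f_R\ge h-\alpha V$, and the right side tends to infinity as $|x|\to\infty$ by Assumption~\ref{as:h}. For large $R$, therefore, $f_R$ satisfies \eqref{eq:sub} with $\gamma-\rho_R$ in place of $\gamma$. This implies \eqref{eq:i}, with the same constant, for every admissible policy. Apply Proposition~\ref{prop} to $f_R$ and let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Consider two solutions, indexed by $i=1,2$. The preceding proof applies to both. If $\alpha>0$, then $V_1+\gamma_1/\alpha=V_2+\gamma_2/\alpha$ on $\X$, and $V_i(0)=0$ gives the claim.

Let $\alpha=0$. Then $\gamma_1=\gamma_2$. The function $D=V_1-V_2$ is constant near $\pm\infty$, so the set $\Gamma$ of its global maximum points is nonempty. The function $V_1$ satisfies \eqref{eq:ii}, and $V_2$ satisfies it with equality for its own adjustments. Hence $q_2\in\Gamma$ if $\Gamma$ meets $(-\infty,s_2]$, and $Q_2\in\Gamma$ if $\Gamma$ meets $[S_2,\infty)$. In particular, $\Gamma$ meets $(s_2,S_2)$. On that interval, \eqref{eq:sub}, \eqref{eq:HJB} and \eqref{eq:lin} give
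\[
aD''+mD'+ID\ge0 .
\]
Let $z\in\Gamma\cap(s_2,S_2)$. Then $D'(z)=0$ and $D''(z+)\le0$, so $ID(z)=0$.

If $\nu((0,\infty))>0$, iterating as in Lemma~\ref{lem:hom} gives $[z,S_2]\subset\Gamma$. The same is true if $\nu=0$, since $D''\ge-C|D'|$ and $D'(z)=0$ force $D'\ge0$ on $[z,S_2]$. In both cases $Q_2\in\Gamma$, and repeating the argument gives $[Q_2,S_2]\subset\Gamma$. By symmetry, $D$ is minimal on $[Q_1,S_1]$. Choose $x\in(Q_2,S_2)$ with $w_2(x)>\ell$. Then $w_1(x)=w_2(x)>\ell$, so $x\in(Q_1,S_1)$. Thus $\max D=\min D$, and $w_1=w_2$. If $\nu\neq0$ is carried by $(-\infty,0)$, the same argument applies with the intervals $[s_i,q_i]$ and the level $-k$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Band policies remain optimal when the Brownian model is extended by unimodal jumps, variance control, discounting and backlog. They can fail to be optimal for other jump laws. Unimodality is sufficient, but we do not claim that it is necessary.

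Two finer conclusions of \cite{CY} are extended only in part. In the Brownian model of that paper the optimal drift has a single turning point, whereas we determine its monotonicity only on $[q^\star,Q^\star]$. Also, Corollary~\ref{cor} gives uniqueness of $w^\star$ and $\gamma^\star$, but does not exclude ties between thresholds.

Several questions remain. One is the pure-jump case $\sigma=0$, where smooth fit may fail. Another is a controlled jump intensity. The proof of Lemma~\ref{lem:two} compares the same jump measure at two states, so that case needs a further idea.

\appendix
\section{Construction of the controlled process}\label{app:sde}

Extend $(\mu^\star,\sigma^\star)$ by a constant element of $\U$ outside $[s^\star,S^\star]$. We first show, by Krylov's approximation method \cite{Kr}, that
\begin{equation}\label{eq:sde}
\mathrm{d}X_t=\mu^\star(X_t)\dd t+\sigma^\star(X_t)\dd B_t+\mathrm{d}Z_t
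\end{equation}
has a weak solution from every starting point.

Mollify the coefficients to obtain Lipschitz functions $\mu_j,\sigma_j$ that obey the same bounds and converge almost everywhere. Let $X^j$ be the corresponding strong solutions and $\mathcal L_j$ their generators. Let $\mathcal L$ be the generator associated with \eqref{eq:sde}. The continuous processes $X^j-Z$ have uniformly bounded coefficients, so $\{X^j\}$ is tight. Let $X$ be a limit in law.

By Tanaka's formula, the expected local time of $X^j$ up to time $t$ is at most $\E|X^j_t-X^j_0|+Mt$ at every level. The occupation density formula then gives
\[
\E\int_0^tg(X^j_r)\dd r\le C_t\|g\|_{L^1}\qquad(g\ge0),
\]
uniformly in $j$. This bound passes to $X$, first for continuous and then for Borel $g$. For $f\in C_c^\infty(\R)$, the functions $\mathcal L_jf$ are bounded and continuous, and $\|\mathcal L_jf-\mathcal Lf\|_{L^1}\to0$. In the martingale identity for $X^j$, replace $\mathcal L_jf$ by $\mathcal L_if$, let $j\to\infty$, and then let $i\to\infty$. The occupation bound controls both errors. So $f(X_t)-\int_0^t\mathcal Lf(X_r)\dd r$ is a martingale.

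Thus $X$ is a semimartingale with drift $\mu^\star(X)$, diffusion coefficient $\sigma^\star(X)$ and jump compensator $\mathrm{d}t\,\nu(\mathrm{d}y)$ \cite[Theorem II.2.42]{JS}. Let $X^c$ be its continuous martingale part, let $B=\int\sigma^\star(X)^{-1}\dd X^c$, and let $Z$ be the compensated sum of its jumps. The pair $(B,Z)$ has constant characteristics, so it is a L\'evy process with the required law \cite[Theorem II.4.15]{JS}. This proves the claim.

Now run a solution until it leaves $(s^\star,S^\star)$, make the prescribed adjustment, and continue with an independent solution started at $q^\star$ or $Q^\star$. After the first adjustment, each duration is an independent copy of one of two strictly positive random variables. Hence $\tau_j\to\infty$, and $\phi^\star$ is admissible.

\section{Proof of Theorem~\ref{thm:counter}}

Take $K=4$, $c=0$ and $h(x)=\max\{x,-8000x\}$. Let $\rho>0$ be small, and let $\sigma=k=L=\ell=\rho$. Demands arrive at rate $1$. Their size has a smooth density that gives mass $1/4$ to $[1-\rho,1]$ and mass $3/4$ to $[2-\rho,2]$. The drift is chosen so that the netput is $\sigma B_t$ minus the cumulative demand. The idea is that the stock left over after a small demand is not worth keeping, and a band policy cannot discard it.

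\emph{A lower bound for band policies.} Let $\mathcal Kg(x)=\frac14g(x-1)+\frac34g(x-2)-g(x)$, and define
\[
g_1=4\cdot\mathbf 1_{(-\infty,0)},\qquad g_2=g_1+\tfrac{32}{33}\mathbf 1_{[0,1)}+\tfrac{40}{33}\mathbf 1_{[1,2)} .
\]
Then $\mathcal Kg_1(x)+x\ge4$ on $[0,2)$. On the intervals $[0,1)$, $[1,2)$, $[2,3)$, $[3,4)$ and $[4,\infty)$, the function $\mathcal Kg_2$ equals $\frac{100}{33}$, $\frac{67}{33}$, $\frac{34}{33}$, $\frac{30}{33}$ and $0$ respectively. So $\mathcal Kg_2(x)+x\ge\frac{100}{33}$ on $[0,\infty)$.

Let $\eta=10^{-3}$, let $\chi$ be a smooth probability density supported in $(0,\eta)$, and put
\[
f_i(x)=\int g_i(x+i\eta+z)\chi(z)\dd z,\qquad i=1,2 .
\]
Given a band policy, take $f=f_1$ if $S\le2-2\eta$, and $f=f_2$ otherwise. Since $0\le f\le4=K$, every upward adjustment satisfies \eqref{eq:ii}. So does every downward adjustment of the policy, because $f_1$ is nonincreasing, while in the second case $f_2=0$ on $[S,\infty)$.

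For $-\eta\le x\le S$, averaging the inequalities for $g_i$ gives
\[
\mathcal Kf(x)+h(x)\ge\tfrac{100}{33}-3\eta>3.027 .
\]
For $x<-\eta$ the same bound holds, because $h(x)\ge8$ and $\mathcal Kf\ge-4$. The generator of the netput, applied to $f$, differs from $\mathcal Kf$ by at most $\rho\|f'\|_\infty+\rho^2\|f''\|_\infty/2$. The functions $f_1,f_2$ depend neither on $\rho$ nor on the policy. So for small $\rho$, Proposition~\ref{prop} applies to every band policy with $\gamma=3.025-4\alpha$. Hence every band policy has
\[
\mathcal C(0,\phi)\ge3.025\quad\text{if }\alpha=0,\qquad\alpha\,\mathcal C(0,\phi)\ge3.025-4\alpha\quad\text{if }\alpha>0 .
\]

\emph{A better policy.} At time $0$ and just after each even-numbered demand, set the level to $2.02$. Just after each odd-numbered demand, set it to $0.01$. Between demands, order up to $1$ whenever the level hits $0$. This policy is admissible, and it regenerates in cycles of mean length $2$.

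Each order between demands requires $\sigma B$ to fall by at least $0.01$ before the next demand. The number of such orders between two demands is therefore dominated by a geometric variable with ratio $\exp(-0.01\sqrt2/\rho)$, and its mean tends to $0$ with $\rho$. It follows that the expected holding cost per cycle tends to $2.02+0.01$.

Demands are at most $2$, so the adjustment after an odd-numbered demand is downward with probability tending to $1$. The expected sizes of all adjustments stay bounded. The expected adjustment cost per cycle is thus at most $4+o(1)$. By the renewal reward theorem, $\E_0J_t/t$ converges, for $\alpha=0$, to a limit that is at most $3.015+o(1)$ as $\rho\to0$.

Fix $\rho$ so small that this limit is below $3.02$ and the lower bound above holds. By the Abelian theorem, $\alpha\,\mathcal C(0,\phi)$ for this policy tends to the same limit as $\alpha\downarrow0$. The policy therefore beats the infimum over band policies for $\alpha=0$ and for all small $\alpha>0$. Assumption~\ref{as:h} holds whenever $\alpha\rho<1$. \qed

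\end{document}
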